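# Optimal control of uniformly heated granular fluids beyond linear response

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fastest connection between two non-equilibrium steady states (NESSs) of a uniformly heated granular gas whose driving intensity is confined to an arbitrary interval. The problem had been solved in linear response and for a thermostat of unlimited power. We solve it for the full non-linear equations of the first Sonine approximation, for all bounds and all temperature jumps. The connection is possible if and only if the target driving lies strictly between the bounds. The optimal protocol is then unique and of bang-bang type with exactly one switching, and its duration stays bounded however far away the initial temperature is. We also go beyond the Sonine approximation. For the inelastic hard-sphere Boltzmann equation, we prove that no bounded protocol connects NESSs of different driving exactly: the distance to the target at time $t$ is at least $c\,e^{-Ct^3}$.

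## I. Introduction

A gas of inelastic hard spheres loses energy in every collision. When the particles are kicked by independent white-noise forces, this loss can be compensated, and the gas has a NESS whose temperature is set by the driving intensity $\chi$ [1]. Its velocity distribution is not Gaussian. The usual description is the first Sonine approximation, which follows the granular temperature together with the excess kurtosis [2,3].

The design of protocols that take a system from one stationary state to another in finite time is reviewed in Ref. [4]. Minimum-time protocols are known for harmonically confined particles [5] and for the Brownian gyrator [6]. In those systems the distribution stays Gaussian and the moment equations can be integrated. Neither simplification is available for the granular gas.

Three earlier works are closest to ours, all within the first Sonine approximation. Prados [7] treated the full-power thermostat, $0\le\chi<\infty$, for which heating is instantaneous and cooling is free. Ruiz-Pino and Prados [8] considered a bounded thermostat, $\chi_{\min}\le\chi\le\chi_{\max}$, with both bounds and both temperatures close together. After linearising, they proved that the optimal protocol switches once. They also compared two-step and multi-step protocols in the full-power case. More recently, Ríos-Monje *et al.* [9] kept the non-linear equations with finite bounds and excluded singular arcs for a different problem, that of extremising the final kurtosis with free duration.

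To our knowledge, the minimum-time problem with general bounds has remained open. Pontryagin's principle alone does not limit the number of switchings in a non-linear system. Nor was it known whether the finite-time connection survives without the Sonine truncation.

This work answers both questions. Theorem 1 removes the linear response assumption from Ref. [8]. It rests on a change of variables that makes the non-linear equations cooperative, so that ideas from monotone control systems [10] and sign-variation theory [11] apply. Theorem 2 shows that the exact connection is impossible for the kinetic equation, and gives a speed limit for the approximate one.

The paper is organised as follows. Section II presents the model, and Sec. III derives the optimal controls. Section IV describes the trajectories, and Sec. V the dependence of the connection time on the parameters. Section VI deals with the kinetic equation, and Sec. VII discusses the results. The longer estimates are in the Appendices.

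## II. The model

We consider smooth hard spheres in dimension $d\ge2$, with restitution coefficient $0\le\alpha<1$. Let $T$ be the granular temperature and $A=a_2/a_2^{\rm s}$ the excess kurtosis divided by its steady value. In the units of Ref. [8], where the target temperature and the target driving equal unity, the first Sonine equations are

$$
\dot T=\beta\chi-T^{3/2}(1+\epsilon A),\qquad
\dot A=2(B-1)T^{1/2}(A_H-A)-\frac{2\chi A}{T}. \tag{1}
$$

Here $\epsilon=3a_2^{\rm s}/16$ and $\beta=1+\epsilon$, while $A_H=B/(B-1)$ is the value of $A$ in the homogeneous cooling state. We leave aside $\alpha=1/\sqrt2$, where $a_2^{\rm s}=0$ and the kurtosis drops out. The expressions given in Ref. [8] can be rearranged as

$$
B=\frac{105+24d+30\alpha^2+32(d-1)/(1-\alpha)}{16(3+2d+2\alpha^2)},\qquad
\epsilon B=\frac{3(1-2\alpha^2)}{16(3+2d+2\alpha^2)}. \tag{2}
$$

Since $1/(1-\alpha)\ge1+\alpha^2$, the numerator of $B$ is at least $73+56d+62\alpha^2$, which exceeds $8/5$ times the denominator. Also $|\epsilon|B\le3/112$. Therefore

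$$
B>\tfrac85,\qquad A_H<\tfrac83,\qquad |\epsilon|<\tfrac1{50}. \tag{3}
$$

These inequalities are all that we use about the coefficients.

A protocol is any measurable function $\chi(t)\in[\chi_{\min},\chi_{\max}]$, with $0\le\chi_{\min}<\chi_{\max}<\infty$. Protocols that agree almost everywhere are identified. The state space is

$$\Omega=\{T>0,\ 0<A<A_H\}.$$

The NESSs are the points with $A=1$, held by $\chi=T^{3/2}$. The target is $(T,A)=(1,1)$.

In $\Omega$ we have $0.94<1+\epsilon A<1.06$, so $-1.06\,T^{3/2}\le\dot T\le\beta\chi_{\max}$. On a bounded time interval, $T$ therefore stays away from $0$ and $\infty$. Equation (1) then shows that $A$ and $A_H-A$ decay at most exponentially. Hence, over such an interval, all trajectories from a given point remain in one compact subset of $\Omega$.

## III. Optimal control in the non-linear regime

### A. Cooperative variables

The combination $T^2A^\beta$ is conserved during an instantaneous heating [7,8]. We use its square root, together with a sheared temperature:

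$$
z=TA^{\beta/2},\qquad u=T-\frac z5,\qquad \mathbf x=(z,u). \tag{4}
$$

The domain $\Omega$ is the sector $0<z<A_H^{\beta/2}T$, so it is convex in the variables $\mathbf x$. The NESS at temperature $T$ is $\mathbf x=T\,(1,4/5)$. Equation (1) becomes

$$
\begin{aligned}
\dot z&=X_z(\mathbf x)\equiv zT^{1/2}h(A),\qquad h(A)=(1-A)\Big(\frac{\beta B}{A}+\epsilon\Big),\\
\dot u&=X_u(\mathbf x)+\beta\chi,\qquad X_u\equiv-T^{3/2}(1+\epsilon A)-\frac{X_z}{5}.
\end{aligned} \tag{5}
$$

The control now acts additively, and on one variable only. The central fact is the following.

**Lemma 1.** *Everywhere in $\Omega$, $\partial X_z/\partial u>0$ and $\partial X_u/\partial z>0$.*

The proof is in Appendix A. The shear in Eq. (4) is essential: in the variables $(z,T)$, the second inequality fails whenever $a_2^{\rm s}>0$.

### B. Comparison of two protocols

Let $M(t)$ be a continuous $2\times2$ matrix with positive off-diagonal entries. The equation $\dot{\mathbf y}=M\mathbf y$ carries every non-zero vector with non-negative components into the open positive quadrant.

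Now let $\mathbf p=(p_z,p_u)$ solve $\dot{\mathbf p}=-M^{\mathsf T}\mathbf p$ with $\mathbf p(t_0)=(1,0)$. Backwards in time, $(p_z,p_u)$ obeys an equation of the type just described. Forwards in time, $(p_z,-p_u)$ does. Consequently,

$$
p_z(t)>0,\qquad \operatorname{sgn}p_u(t)=\operatorname{sgn}(t_0-t). \tag{6}
$$

This is the planar case of the sign-variation property of totally positive systems [11].

Take two trajectories on $[0,\tau]$, and denote their difference by $\delta\mathbf x$ and the difference of their protocols by $\delta\chi$. Neither needs to be small. Because $\Omega$ is convex,

$$\frac{d}{dt}\delta\mathbf x=M\,\delta\mathbf x+(0,\beta\,\delta\chi),$$

where $M(t)$ is the Jacobian of $\mathbf X$ averaged over the segment joining the two states. By Lemma 1, its off-diagonal entries are positive. So for every $t_0\in[0,\tau]$ there is a function $\mathbf p$ obeying Eq. (6) such that

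$$
\mathbf p(\tau)\cdot\delta\mathbf x(\tau)-\mathbf p(0)\cdot\delta\mathbf x(0)=\beta\int_0^\tau p_u\,\delta\chi\,dt. \tag{7}
$$

**Lemma 2.** *Let $\chi^*$ be a bang-bang protocol on $[0,\tau]$ with at most one switching. No other protocol joins the same two states in time $\tau$.*

*Proof.* Suppose that $\chi$ does, and put $\delta\chi=\chi^*-\chi$. Choose $t_0$ to be the switching time, or $t_0=0$ if there is none. Since $\chi^*$ takes the extreme values, $\delta\chi\ge0$ on one side of $t_0$ and $\delta\chi\le0$ on the other. The integrand in Eq. (7) thus has constant sign, while the left side vanishes. As $p_u\neq0$ for $t\ne t_0$, we get $\delta\chi=0$. ∎

### C. The optimal protocols

**Theorem 1.** *For Eq. (1) with arbitrary bounds $0\le\chi_{\min}<\chi_{\max}<\infty$, the following statements hold.*

*(a) If one state of $\Omega$ can be reached from another, there is exactly one minimum-time protocol. It is bang-bang with at most one switching.*

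*(b) If $\chi_{\min}<1<\chi_{\max}$, the target NESS can be reached from every state of $\Omega$, in a time bounded uniformly over $\Omega$. Any bang-bang protocol with at most one switching that ends at the target is the optimal one.*

*(c) From a NESS with $T_{\rm i}\neq1$, the target can be reached if and only if $\chi_{\min}<1<\chi_{\max}$. The optimal protocol switches at a time $0<t_J<t_{\rm f}$, and is*

$$
\begin{aligned}
T_{\rm i}>1\ \text{(cooling-heating)}:&\quad \chi_{\min}\text{ on }[0,t_J),\quad \chi_{\max}\text{ on }[t_J,t_{\rm f}],\\
T_{\rm i}<1\ \text{(heating-cooling)}:&\quad \chi_{\max}\text{ on }[0,t_J),\quad \chi_{\min}\text{ on }[t_J,t_{\rm f}].
\end{aligned} \tag{8}
$$

*Proof of (a).* The system is affine in a control that ranges over a compact interval, and its trajectories stay in compact sets. Filippov's theorem [12] therefore gives a minimum-time protocol.

Pontryagin's principle [12] provides a non-zero solution of $\dot{\mathbf p}=-M^{\mathsf T}\mathbf p$, with $M$ the Jacobian along the optimal trajectory, such that $\chi(t)$ maximises $p_u(t)\chi$ almost everywhere. If $p_u(t_0)=0$, then $\mathbf p(t_0)$ is a non-zero multiple of $(1,0)$. By Eq. (6), $p_u$ has no other zero. The protocol is thus bang-bang with at most one switching, and Lemma 2 makes it unique.

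*Proof of (b).* Reachability in uniformly bounded time is proved in Appendix B. Let $\chi^*$ be bang-bang with at most one switching, and let it end at the target at time $\tau$. If some protocol arrived earlier, we could hold the system at the target with $\chi=1$ until time $\tau$. The extended protocol is not bang-bang, so it differs from $\chi^*$. This contradicts Lemma 2.

*Proof of (c).* Suppose that $\chi$ makes the connection in time $\tau$. Compare it with the constant solution sitting at the target, so that $\delta\chi=\chi-1$, $\delta\mathbf x(0)=(T_{\rm i}-1)(1,4/5)$ and $\delta\mathbf x(\tau)=0$. Since $p_z(0)>0$ and $p_u(0)\ge0$, Eq. (7) gives

$$
(T_{\rm i}-1)\int_0^\tau p_u\,(\chi-1)\,dt<0\qquad\text{for every }t_0\in[0,\tau]. \tag{9}
$$

For $T_{\rm i}>1$, it is therefore impossible to have $\chi\ge1$ before some time $t_0$ and $\chi\le1$ after it. For $T_{\rm i}<1$, the opposite ordering is impossible.

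Taking $t_0=0$ and $t_0=\tau$ shows that $\chi-1$ must take both signs. This forces $\chi_{\min}<1<\chi_{\max}$ and excludes a single bang. Taking $t_0=t_J$ fixes the order in Eq. (8). Sufficiency of the condition on the bounds is part (b). ∎

## IV. Trajectories in the phase plane

From here to the end of Sec. V, we assume $\chi_{\min}<1<\chi_{\max}$. Let $\gamma_{\max}$ and $\gamma_{\min}$ be the orbits in $\Omega$ that arrive at the target under the two extreme drivings. By Theorem 1, a state off these curves has exactly one of two routes: its $\chi_{\min}$ orbit meets $\gamma_{\max}$, or its $\chi_{\max}$ orbit meets $\gamma_{\min}$. The meeting point is unique, and it is the switching point. This determines the optimal protocol from any state, stationary or not.

Between two NESSs, the kurtosis never crosses its steady value. To see this, note that during a bang the velocity $\dot{\mathbf x}$ solves $\dot{\mathbf y}=M\mathbf y$, so $\mathbf p\cdot\dot{\mathbf x}$ is constant. If $\dot z$ vanished at two times $t_0\ne t_1$ of the same bang, Eq. (6) would give $\dot{\mathbf x}(t_1)=0$. The bang would then sit at a fixed point, which is not the case in Eq. (8).

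The zeros of $\dot z$ are the times at which $A=1$. The first bang has one at $t=0$ and the second has one at $t=t_{\rm f}$, so there are no others. Thus $z$ is strictly monotonic, and $A-1$ has the sign of $T_{\rm i}-1$ for $0<t<t_{\rm f}$. The optimal path is a graph $A(z)$ made of two arcs, and

$$
t_{\rm f}=\int_{T_{\rm i}}^{1}\frac{A(z)^{\beta/4}}{z^{3/2}\,h(A(z))}\,dz. \tag{10}
$$

The temperature always overshoots its target. Indeed, it arrives with slope $\beta(\chi-1)$, which by Eq. (8) has the sign of $T_{\rm i}-1$.

## V. Dependence of the connection time on the parameters

### A. The bounds

Fix an initial NESS with $T_{\rm i}\ne1$. Widening either bound *strictly* reduces $t_{\rm f}$. The old optimal protocol remains admissible, but one of its two values is no longer extreme, so it is no longer optimal.

The time $t_{\rm f}$ diverges as $\chi_{\min}\to1^-$ or $\chi_{\max}\to1^+$. Otherwise, a subsequence of the pairs $(t_J,t_{\rm f})$ would converge. By continuous dependence, the limit would be a connection with one bound equal to unity, contrary to Theorem 1(c).

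The full-power protocols of Ref. [7] are strictly faster than every bounded protocol. They consist of free cooling for a time $\tau$ and a kick that raises $u$ at fixed $z$, applied at $t_0=0$ or $t_0=\tau$. Suppose a bounded protocol $\chi$ arrived by time $\tau$. Hold it at the target until $\tau$ and compare it with the free-cooling arc. Then $\delta\mathbf x$ vanishes at one end and is a non-zero multiple of $(0,1)$ at the other end, $t_0$. Equation (7) gives $\int p_u\chi\,dt=0$. Hence $\chi=0$ and $\delta\mathbf x\equiv0$, a contradiction.

This confirms that the undershooting of the full-power time found in Ref. [8] for large $\chi_{\max}$ does not occur for the exact non-linear times.

### B. The initial temperature

By Theorem 1(b), $t_{\rm f}$ remains bounded as $T_{\rm i}\to0$ or $T_{\rm i}\to\infty$.

In the opposite limit $T_{\rm i}\to1$, with the bounds fixed, local controllability (Appendix B) gives $t_{\rm f}\to0$. The trajectory then stays within $O(t_{\rm f})$ of the target. Differentiating Eq. (5), we find

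$$
\ddot z=2(\beta B+\epsilon)(\chi-1)+O(t_{\rm f}),\qquad \dot z(0)=\dot z(t_{\rm f})=0.
$$

Let $b_1$ and $b_2$ be the values of $|\chi-1|$ on the two bangs. One integration gives $b_1t_J=b_2(t_{\rm f}-t_J)+O(t_{\rm f}^2)$. A second gives

$$|T_{\rm i}-1|=(\beta B+\epsilon)\frac{b_1b_2}{b_1+b_2}\,t_{\rm f}^2+O(t_{\rm f}^3).$$

Therefore

$$
t_{\rm f}=\left[\frac{(\chi_{\max}-\chi_{\min})\,|T_{\rm i}-1|}{(\beta B+\epsilon)(\chi_{\max}-1)(1-\chi_{\min})}\right]^{1/2}\Big[1+O\big(|T_{\rm i}-1|^{1/2}\big)\Big]. \tag{11}
$$

The leading term is the short-time formula obtained in Ref. [8] from the linearised equations. We have thus proved that it holds for the non-linear system with any fixed bounds, however wide.

## VI. Beyond the Sonine approximation

The protocols above bring two moments to their target values. We now ask whether a protocol can do the same for the whole velocity distribution.

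Let $f_t(\mathbf v)$ have unit mass and zero mean, and write $v=|\mathbf v|$ and $\mathbf g=\mathbf v-\mathbf v_*$. A collision produces the velocities

$$\mathbf v'=\mathbf v-\tfrac{1+\alpha}2(\mathbf g\cdot\hat{\boldsymbol\sigma})\hat{\boldsymbol\sigma},\qquad \mathbf v_*'=\mathbf v+\mathbf v_*-\mathbf v'.$$

With a suitable unit of time, the Boltzmann–Fokker–Planck equation has the weak form

$$
\frac{d}{dt}\int f\psi=\int f\,(\partial_t\psi+D\Delta\psi)+\mathcal C[\psi],\qquad
\mathcal C[\psi]=\iint ff_*\,g\,\langle\psi(\mathbf v')-\psi(\mathbf v)\rangle. \tag{12}
$$

The brackets average over the unit vector $\hat{\boldsymbol\sigma}$ with probability density proportional to $|\mathbf g\cdot\hat{\boldsymbol\sigma}|$. The diffusion coefficient $D(t)$ is proportional to $\chi(t)$.

By a solution we mean a family of probability densities whose moments are all locally bounded in time, and which satisfies the time integral of Eq. (12). The test functions are $C^1$ in $t$ and $C^2$ in $\mathbf v$, and they and their derivatives have polynomial growth. A NESS is a stationary solution in the Schwartz class. For constant $D>0$ and $0<\alpha<1$, solutions and NESSs were constructed by Gamba, Panferov and Villani [13]. Our estimate applies to any solution, and does not require the NESS to be unique or stable.

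Define $r_D=2/(3\sqrt D)$, and write $r_{\rm i}$ and $r_{\rm f}$ for its values at the initial and target drivings.

**Theorem 2.** *Let $F_{\rm i}$ and $F_{\rm f}$ be NESSs for drivings $D_{\rm i}\neq D_{\rm f}$, and let $0<D_{\max}<\infty$. Put*

$$
K_*=\frac1{r_{\rm f}-r_{\rm i}}\quad\text{if }D_{\rm i}>D_{\rm f},\qquad
K_*=\frac{4D_{\max}\,r_{\rm i}r_{\rm f}}{r_{\rm i}-r_{\rm f}}\quad\text{if }D_{\rm i}<D_{\rm f}. \tag{13}
$$

*For every $K>K_*$ there is $c>0$ such that, for every measurable protocol $0\le D(t)\le D_{\max}$ and every solution starting at $F_{\rm i}$,*

$$
\|f_t-F_{\rm f}\|_{L^1}\ge c\,\exp(-r_{\rm f}K^3t^3)\qquad\text{for all }t\ge0. \tag{14}
$$

An exact connection is therefore impossible. Reaching accuracy $\varepsilon$ takes a time at least of order $[\ln(1/\varepsilon)]^{1/3}$.

The obstruction lies in the tail weight $W_f(R)=\int_{v>R}f$. Appendix C proves three estimates for $R\ge1$, with positive constants independent of $t$, $R$ and the protocol:

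$$
c\,e^{-r'R^{3/2}}\le W_F(R)\le C\,e^{-rR^{3/2}}\qquad(r<r_D<r'), \tag{15}
$$

$$
W_{f_t}(R)\ge c\,e^{-r'R^{3/2}-t(R+C)}\qquad(r'>r_{\rm i}), \tag{16}
$$

$$
W_{f_t}(R)\le2\exp\left[-\frac{R^2}{R^{1/2}/r+4S_0+4D_{\max}t}\right]\qquad(r<r_{\rm i}). \tag{17}
$$

In Eq. (15), $F$ is any NESS for the driving $D$. This stationary tail was predicted by van Noije and Ernst [1], and its order $3/2$ was established in Refs. [13,14]. It is only a tool here, and we derive the form we need for completeness. Equations (16) and (17) show that no protocol changes the coefficient $r_{\rm i}$ of the tail in finite time.

*Proof of Theorem 2.* Choose $K_*<K_1<K$ and set $R^{1/2}=K_1t+b$, with $b$ a large constant. We use $\|f_t-F_{\rm f}\|_{L^1}\ge|W_{f_t}(R)-W_{F_{\rm f}}(R)|$.

If $D_{\rm i}>D_{\rm f}$, pick $r'>r_{\rm i}$ and $r<r_{\rm f}$ with $r'+1/K_1<r$. Since $t\le R^{1/2}/K_1$, Eq. (16) gives

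$$W_{f_t}(R)\ge c\exp\big[-(r'+1/K_1)R^{3/2}-CR^{1/2}/K_1\big].$$

For large $b$, this is at least twice the upper bound on $W_{F_{\rm f}}(R)$ in Eq. (15). The distance is then at least a constant times $e^{-r(K_1t+b)^3}$.

If $D_{\rm i}<D_{\rm f}$, pick $r<r_{\rm i}$ and $r''>r'>r_{\rm f}$ such that

$$\frac1r+\frac{4D_{\max}}{K_1}<\frac1{r''},\qquad r'K_1^3<r_{\rm f}K^3.$$

This is possible because $4D_{\max}/K_*=1/r_{\rm f}-1/r_{\rm i}$. For large $b$, Eq. (17) gives $W_{f_t}(R)\le2e^{-r''R^{3/2}}$, which is at most half the lower bound on $W_{F_{\rm f}}(R)$ in Eq. (15). The distance is then at least a constant times $e^{-r'(K_1t+b)^3}$.

In both cases, the coefficient of $t^3$ is smaller than $r_{\rm f}K^3$, and Eq. (14) follows. ∎

## VII. Discussion

The single switching found in linear response [8] is a global property of the first Sonine equations. It holds for all bounds and all pairs of states that can be connected, and the optimal protocol is unique among all measurable ones. Cooperativity plays the role that real eigenvalues played in the linear theory. The uniform bound on $t_{\rm f}$ is a non-linear effect, which comes from the growth of the collision rate with temperature.

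The exactness of the connection, in contrast, belongs to the truncation. In the kinetic equation, sufficiently fast particles retain the initial driving under any bounded protocol. Their weight is very small at long times, so Theorem 2 does not conflict with the accuracy of the Sonine equations for low moments.

Two questions remain open. We have no closed form for $t_{\rm f}$ with general bounds: Eq. (10) requires the two arcs of Sec. IV. We have also not shown that some protocol attains the exponent $3$ in Eq. (14), so the optimal approximate connection for the kinetic equation is still to be determined.

## Appendix A: Proof of cooperativity

Introduce

$$
\mu=1+\epsilon A,\qquad q=\beta(B-1)\Big(\frac{A_H}A-1\Big)>0,\qquad s=\frac z{5T}=\frac{A^{\beta/2}}5.
$$

With primes denoting $d/dA$, we have

$$
h=q-\mu,\qquad Aq'=-q-\beta(B-1),\qquad As'=\frac{\beta s}2,\qquad X_u=-T^{3/2}\big[(1-s)\mu+sq\big].
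$$

Since $T=u+z/5$ and $A=(z/T)^{2/\beta}$,

$$
T\,\partial_u\ln A=-\frac2\beta,\qquad z\,\partial_z\ln T=s,\qquad z\,\partial_z\ln A=\frac2\beta(1-s).
$$

The chain rule then gives

$$
\frac{\partial X_z}{\partial u}=\frac z{T^{1/2}}\left[\Big(\frac12+\frac2\beta\Big)q+2(B-1)-\frac\mu2+\frac{2\epsilon A}\beta\right], \tag{A1}
$$

$$
\frac{\partial X_u}{\partial z}=\frac{T^{1/2}}5\left\{(1-s)\left[2(B-1)-\frac\mu2-\frac{2\epsilon(1-s)A}{\beta s}\right]+q\left[(1-s)\Big(\frac2\beta-1\Big)-\frac{3s}2\right]\right\}. \tag{A2}
$$

Equation (3) implies

$$2(B-1)>1.2,\qquad \frac\mu2<0.53,\qquad \frac{2|\epsilon|}\beta<\frac2{49},\qquad \frac2\beta-1>0.96.$$

Both $\beta/2$ and $1-\beta/2$ lie in $(0.49,0.51)$, and $(8/3)^{0.51}<5/3$. Hence $s<1/3$ and $A/s=5A^{1-\beta/2}<25/3$.

The bracket in Eq. (A1) therefore exceeds $1.2-0.53-0.11>0$. In Eq. (A2), the first bracket exceeds $1.2-0.53-0.35>0$, and the second exceeds $\frac23(0.96)-\frac12>0$. This proves Lemma 1. ∎

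## Appendix B: Reaching the target in uniformly bounded time

Assume $\chi_{\min}<1<\chi_{\max}$. At the target, the vectors $(0,1)^{\mathsf T}$ and $M(0,1)^{\mathsf T}$ are independent, by Lemma 1. The linearised system is thus controllable, and the value $\chi=1$ is interior to the allowed interval. By the linear test for small-time local controllability [15], for each $\tau>0$ there is a neighbourhood of the target that can be steered to it within time $\tau$. It remains to show that the constant driving $\chi=1$ brings every state into such a neighbourhood in uniformly bounded time.

Under this driving,

$$\beta-1.06\,T^{3/2}\le\dot T\le\beta-0.94\,T^{3/2}.$$

Because $\int^\infty T^{-3/2}dT$ converges, for $t\ge1$ the temperature lies in a fixed interval $[T_-,T_+]\subset(0,\infty)$, whatever the initial state. For these times $\dot A\ge2BT_-^{1/2}-CA$, so $A(2)$ has a fixed positive lower bound. Also $2T/3<u<T$. Therefore $\mathbf x(2)$ lies, componentwise, between two fixed NESSs $\mathbf x_-$ and $\mathbf x_+$, which we take with temperatures below and above unity.

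By Sec. III B, trajectories with the same driving preserve componentwise order. The trajectory from $\mathbf x_+$ starts with $\dot z=0$ and $\dot u<0$. Its velocity solves $\dot{\mathbf y}=M\mathbf y$, so both components decrease for all times. It stays above the target, and therefore converges to a fixed point with $T>0$ and $0<A\le A_H$. The only such point is the target. In the same way, the trajectory from $\mathbf x_-$ increases to the target. All trajectories are squeezed between these two, which gives the uniform bound. ∎

## Appendix C: Estimates for the velocity tails

Write $m_k=\int fv^k$ and $E=v^2+v_*^2$. Since $f$ has zero mean, Jensen's inequality bounds the collision rate:

$$v\le\int f_*\,g\le v+m_1.$$

The upper estimates below adapt the moment inequalities of Ref. [14] and the partial-sum method of Ref. [16] to a time-dependent weight.

### 1. Polynomial moments

Define $\Gamma_k=\sup_{\mathbf v,\mathbf v_*}\langle(v'/\sqrt E)^k\rangle\le1$. We first show that $\Gamma_k\to0$.

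Suppose $v'^2>(1-\delta)E$, with $\delta\le1/16$. Then $v_*'^2<\delta E$. Collisions do not increase the relative speed, so $g\ge v'-v_*'\ge\sqrt E/2$. Now

$$\mathbf v_*'=\mathbf v_*+\tfrac{1+\alpha}2\,g\,\mathbf n,\qquad \mathbf n=(\hat{\mathbf g}\cdot\hat{\boldsymbol\sigma})\hat{\boldsymbol\sigma},$$

so $\mathbf n$ must lie in a given ball of radius $4\sqrt\delta$. Up to a rotation, the law of $\mathbf n$ is a fixed compactly supported measure without atoms. The probability of this event is thus at most some $\omega(\delta)$, with $\omega(\delta)\to0$ as $\delta\to0$. Hence $\Gamma_k\le(1-\delta)^{k/2}+\omega(\delta)$, which proves the claim.

The energy balance gives $\dot m_2\le2dD_{\max}-c\,m_2^{3/2}$, so $m_2$ and $m_1$ are bounded. For even $k$, use

$$gE^{k/2}\le(v+v_*)^{k+1}\le v^{k+1}+v_*^{k+1}+C_k(v^kv_*+vv_*^k)$$

in Eq. (12) to obtain

$$
\dot m_k\le-(1-2\Gamma_k)\,m_{k+1}+2C_km_1m_k+k(k+d-2)D_{\max}\,m_{k-2}.
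$$

For large $k$ we have $2\Gamma_k<1$, and always $m_{k+1}\ge m_k^{1+1/k}$. Every moment is therefore bounded, uniformly in time and in the protocol.

### 2. A weight and its collisional change

For $r>0$ and $S\ge2$, define

$$
\phi(v)=\frac{v^2}{N},\qquad N=\frac{v^{1/2}}r+4S.
$$

This is a $C^2$ function of $\mathbf v$. The ratio $\phi/v^{3/2}$ increases with $v$, while $\phi/v^2$ decreases and is at most $1/(4S)$.

Put $\theta=vN'/N\in[0,1/2)$, which increases with $v$. Then

$$\phi'=\frac{(2-\theta)v}N=2\theta(2-\theta)\,r\,v^{1/2},$$

and $\phi'/v$ decreases, so that $\phi''\le\phi'/v$. It follows that

$$
\phi'\le\min\Big\{\frac v{2S},\ \frac32r\,v^{1/2}\Big\},\qquad \partial_S\phi+\phi'^2\le0,\qquad \Delta\phi\le\frac d{2S}. \tag{C1}
$$

Let $P_n(y)=\sum_{k=1}^ny^k/k!$. For $y\ge0$ it satisfies $0\le P_n''\le P_n'\le1+P_n$. Define

$$\Psi=P_n(\phi),\qquad I=\int f\Psi,\qquad I_1=\int fv\Psi.$$

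**Lemma 3.** *If $1/2\le I\le1$, then $I_1\ge1/4$ and, for every $\eta>0$,*

$$
\mathcal C[\Psi]\le-(1-\eta)I_1+\frac{C_\eta}S. \tag{C2}
$$

*The constant $C_\eta$ depends on $f$ only through bounds on its polynomial moments. It is independent of $n$ and $S$.*

*Proof.* First, $I_1\ge I-\Psi(1)\ge\frac12-(e^{1/8}-1)>\frac14$. The loss term contributes at most $-I_1$.

For the gain term, the monotonicity of $\phi/v^{3/2}$ gives $\langle\phi(v')^k\rangle\le\Gamma_{3k/2}\,\phi(\sqrt E)^k$. Given $\eta'>0$, choose $k_0$ such that $\Gamma_{3k/2}\le\eta'$ for $k\ge k_0$. Then

$$
\langle\Psi(v')\rangle\le\eta'\,\Psi(\sqrt E)+\frac1S\sum_{1\le k<k_0}E^k.
$$

The monotonicity of $\phi/v^2$ gives $\phi(\sqrt E)\le\phi(v)+\phi(v_*)$. By the binomial theorem, $\Psi(\sqrt E)\le\Psi+\Psi_*+\Psi\Psi_*$. Using $g\le v+v_*$, the gain is at most

$$
2\eta'(I_1+m_1I+II_1)+\frac CS\le\eta'(4+8m_1)I_1+\frac CS.
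$$

Taking $\eta'$ small proves Eq. (C2). ∎

### 3. Upper bounds

Let $F$ be a NESS, take $r<r_D$, and put $\rho=9Dr^2/4<1$. By Eq. (C1),

$$
D\Delta\Psi\le\rho\,v\Psi+\frac{Dv^2}{4S^2}+\frac{dD}{2S}(1+\Psi).
$$

If $1/2\le I\le1$, stationarity and Lemma 3 with $\eta=(1-\rho)/2$ give

$$0\le-\frac{1-\rho}8+\frac CS.$$

This is false for all $S\ge S_0$, with $S_0$ independent of $n$. For fixed $n$, $I$ is continuous in $S$ and tends to zero as $S\to\infty$. Hence $I<1/2$ for all $S\ge S_0$ and all $n$. Letting $n\to\infty$ gives $\int Fe^\phi\le3/2$. Since $\phi(R)/R^{3/2}\to r$, and $r<r_D$ is arbitrary, the upper bound in Eq. (15) follows.

For the driven solution, take $r<r_{\rm i}$ and $S=S_0+D_{\max}t$. The result just proved gives $I(0)<1/2$. By Eq. (C1),

$$
\partial_t\Psi+D\Delta\Psi\le P_n'(\phi)\big[D_{\max}(\partial_S\phi+\phi'^2)+D\Delta\phi\big]\le\frac{dD_{\max}}{2S}(1+\Psi).
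$$

Whenever $1/2\le I\le1$, Lemma 3 with $\eta=1/2$ yields $\dot I\le-1/8+C/S_0$. This is negative after enlarging $S_0$, independently of $n$ and of the protocol. So $I$ never exceeds $1/2$. Letting $n\to\infty$ gives $\int f_te^\phi\le2$, which implies Eq. (17).

### 4. Lower bounds

For a NESS we use the comparison argument of Ref. [13]. Dropping the gain term gives $D\Delta F\le(v+m_1)F$, so $F>0$ by the strong maximum principle.

For $r'>r_D$, the function $w=c\,e^{-r'v^{3/2}}$ satisfies $D\Delta w\ge(v+m_1)w$ outside some ball. Choose $c$ so that $w\le F$ on that ball. The difference $F-w$ vanishes at infinity. It cannot have a negative minimum outside the ball, since at such a point

$$0\le D\Delta(F-w)\le(v+m_1)(F-w)<0.$$

Thus $F\ge w$ everywhere. As $r'>r_D$ is arbitrary, the lower bound in Eq. (15) follows.

For the driven solution, take $\psi=(1-y)_+^3$, with $y=|\mathbf v-\mathbf v_0|^2$ and $v_0=R+1$. On its support,

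$$\Delta\psi=(1-y)\big[24y-6d(1-y)\big].$$

This is negative only where $1-y>4/(d+4)$. Hence $\Delta\psi\ge-C_d\psi$, with $C_d=3d(d+4)/2$. Dropping the gain term in Eq. (12) gives

$$
\frac d{dt}\int f_t\psi\ge-(R+2+m_1+C_dD_{\max})\int f_t\psi.
$$

Finally, $W_{f_t}(R)\ge\int f_t\psi$ and $\int F_{\rm i}\psi\ge c\,e^{-r'(R+2)^{3/2}}$. Since $r'>r_{\rm i}$ is arbitrary, Eq. (16) follows. ∎
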